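\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bC{\mathbb{C}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\cL{\mathcal{L}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Parabolic equations in Morrey spaces: a short proof]
{A short proof of the solvability in Morrey spaces of parabolic
equations with VMO $a$ and Morrey $b,c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's existence and uniqueness theorem
for parabolic equations with singular lower order terms in mixed-norm
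Morrey spaces. It rests on the maximal function theorem and on the
$L_s$-estimate for coefficients depending only on time.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge2$, $\delta\in(0,1]$, and points of $\bR^{d+1}$ are
written $z=(t,x)$ with $x=(x^1,\dots,x^d)$. The convex set of symmetric
matrices with spectrum in $[\delta,\delta^{-1}]$ is denoted by
$\bS_\delta$. Given Borel functions $a,b,c$ on $\bR^{d+1}$ with values
in $\bS_\delta$, $\bR^d$, $\bR$, put
$$
\cL_0u=\partial_tu+a^{ij}D_{ij}u,\qquad \cL u=\cL_0u+b^iD_iu,
$$
where $D$ refers to derivatives in $x$ and repeated indices are summed.
Our subject is the equation
\begin{equation}\label{eq}
\cL u-(c+\lambda)u=f\quad\text{in }\bR^{d+1}.
\end{equation}

Morrey estimates for nondivergence equations with VMO coefficients go
back to Di Fazio and Ragusa \cite{DR}; for parabolic equations see
Lieberman \cite{Li}. Krylov \cite[Theorem 3.5]{KrM} proved that
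\eqref{eq} is uniquely solvable in mixed-norm Morrey spaces when $a$ is
measurable in $t$ and has small mean oscillation in $x$, and $b,c$
belong to Morrey classes allowing singularities like $|x|^{-1}$ and
$|x|^{-2}$. His proof starts from the $L_{p,q}$-theory of Dong and Kim
\cite{DK}, which is built on Muckenhoupt weights and extrapolation. It
continues with boundary value problems in cylinders, a bootstrap of
integrability, an iteration over scales, and Agmon's method of adding a
variable. It also needs the interpolation and embedding theorems of
\cite{KrA}.

The work closest to ours is Krylov's later paper \cite{KrO}; see also
\cite[Section 7]{KrE}. For Morrey exponent $\beta>1$ and $c=0$, it
streamlines the proof by avoiding boundary value problems. Following
the sharp function method of \cite{Kr07}, it estimates the mean
oscillation of $D^2u$ by freezing $a$ in $x$ and splitting the free
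term into a near and a far part, the latter being treated with the
fundamental solution. This estimate is then combined with weighted
maximal and sharp function theorems and extrapolation, and $\lambda$ is
brought in by Agmon's method and interpolation.

We keep this splitting and show that the subsequent machinery can be
dropped. If the near region is $K$ times larger than a given cube, the
oscillation of the far part on the cube gains a factor $K^{-1}$. Since
$\beta>0$, the \emph{size} of the far part gains a factor $K^{-\beta}$
as well. Hence one splitting controls both the mean oscillation and the
mean of $(D^2u,\sqrt\lambda Du,\lambda u)$. These two quantities
control its $L_{p,q}$-norm on the cube, and so the estimate closes
directly in the Morrey norm. No intermediate estimate for $\cL_0$ in
$L_{p,q}$ or in weighted spaces is needed. We also keep $\lambda$ in
the fundamental solution. This cuts off the large scales and makes
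Agmon's method, interpolation, and partitions of unity unnecessary. The
same kernel bound takes care of $b$ and $c$.

Besides textbook facts, we quote two classical results, Theorems
\ref{thm:max} and \ref{thm:time}. Neither involves Morrey spaces or
coefficients depending on $x$. The other real-variable tools are proved
in full, although their ideas are known. Lemma \ref{lem:max} is a
version of the Chiarenza--Frasca theorem \cite{CF}. Lemma \ref{lem:FS}
is a local Fefferman--Stein inequality \cite{FS72}, proved by the
stopping and duality arguments of Lerner \cite{Le04,Le10}. Bounds for a
Morrey norm by the sharp function and the means appear in \cite{ST}.
The last estimate in Lemma \ref{lem:pot} is that of Hedberg \cite{He}
and Adams \cite{Ad}, whose parabolic form is in \cite{KrA}.

Section \ref{sec:morrey} collects what we need about Morrey spaces. The
theorem is stated in Section \ref{sec:main}, where we also correct
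three slips in its original formulation. Section \ref{sec:model} treats
$\cL_0$, and Section \ref{sec:proof} adds $b$ and $c$. The proof of
Lemma \ref{lem:FS} is left to Section \ref{sec:FS}.

It remains to fix notation. The symbol $\|h\|_{L_{p,q}}$ stands for
either of the norms
$$
\Big(\int_{\bR}\Big(\int_{\bR^d}|h|^p\,dx\Big)^{q/p}dt\Big)^{1/q},
\qquad
\Big(\int_{\bR^d}\Big(\int_{\bR}|h|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.
$$
The choice is made once, and no argument depends on it. We write
$\|h\|_{L_{p,q}(\Omega)}=\|hI_\Omega\|_{L_{p,q}}$ and $L_s=L_{s,s}$.
The space $W^{1,2}_s$ consists of the $u$ with
$u,Du,D^2u,\partial_tu\in L_s$. Vectors and matrices carry the
Euclidean norm, and the norm of a list of functions is the sum of their
norms. For a cylinder or a cube $\Omega$, let $h_\Omega$ be the mean of
$h$ over $\Omega$ and
$$
\la h\ra_{p,q,\Omega}
=\frac{\|h\|_{L_{p,q}(\Omega)}}{\|1\|_{L_{p,q}(\Omega)}},\qquad
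\la h\ra_{s,\Omega}=\la h\ra_{s,s,\Omega}.
$$
By H\"older's inequality these averages increase with the exponents.
The family of translates of $[0,r^2)\times\{|x|<r\}$ is $\bC_r$.
Constants $N$ may change from line to line. Unless we say otherwise,
they depend only on $d,\delta$ and the numbers $p,q,\alpha$ in
\eqref{param} below.

\section{Morrey spaces}\label{sec:morrey}

Fix numbers
\begin{equation}\label{param}
p,q\in(1,\infty),\qquad\alpha\in(0,1),\qquad
\alpha\le\beta\le\frac dp+\frac2q,
\end{equation}
and note that $\beta<d+2$. The Banach spaces $E=E_{p,q,\beta}$ and
$E^{1,2}=E^{1,2}_{p,q,\beta}$ are defined by the norms
$$
\|h\|_E=\sup_{r\le1}r^\beta\sup_{C\in\bC_r}\la h\ra_{p,q,C},\qquad
\|u\|_{E^{1,2}}=\|u,Du,D^2u,\partial_tu\|_E .
$$

It is convenient to work with cubes and with a smaller range of radii.
The function $\varrho(z)=\max(|t|^{1/2},|x^1|,\dots,|x^d|)$ satisfies
the triangle inequality. We call $Q_r(z)=\{z':\varrho(z'-z)<r\}$ a cube
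of radius $r$ and denote the family of these by $\bQ_r$. For
$\rho\in(0,1]$ set
$$
\|h\|_{(\rho)}=\sup_{r\le\rho}r^\beta\sup_{Q\in\bQ_r}\la h\ra_{p,q,Q}.
$$
A cube of radius $r$ is covered by $N(d)$ cylinders from $\bC_r$. A
cylinder from $\bC_r$ lies in a cube of radius $r$, which for $r>\rho$
is covered by $N(d)(r/\rho)^{d+2}$ cubes of radius $\rho$. Therefore
\begin{equation}\label{equiv}
N^{-1}\|h\|_{(\rho)}\le\|h\|_E\le N\rho^{-\gamma}\|h\|_{(\rho)},
\qquad\gamma:=d+2+\beta-\frac dp-\frac2q .
\end{equation}

Introduce the maximal functions
$$
M_\sigma h(z)=\sup_{\text{cubes }Q\ni z}\la h\ra_{\sigma,Q},\qquad M=M_1,
$$
and fix from now on $\sigma=(1+\min(p,q))/2$.

\begin{theorem}[\cite{FS71}, \cite{Ba}]\label{thm:max}
For all $p_1,q_1\in(1,\infty)$ and either order of integration,
$\|Mh\|_{L_{p_1,q_1}}\le N(d,p_1,q_1)\|h\|_{L_{p_1,q_1}}$.
\end{theorem}

Indeed, $M$ is dominated by the composition of the maximal operators in
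$t$ and in $x$. The one in the inner variable is bounded by the
Hardy--Littlewood theorem, and the one in the outer variable by its
vector-valued version in \cite{FS71}, \cite{Ba}.

\begin{lemma}\label{lem:max}
For $h\in E$, $r>0$, and $Q\in\bQ_r$,
\begin{equation}\label{avg}
\la h\ra_{\sigma,Q}\le N\min(r,\rho)^{-\beta}\|h\|_{(\rho)}.
\end{equation}
Moreover, $\|M_\sigma h\|_{(\rho)}\le N\|h\|_{(\rho)}$.
\end{lemma}

\begin{proof}
For $r\le\rho$, \eqref{avg} is H\"older's inequality. For $r>\rho$,
cover $Q$ by $N(r/\rho)^{d+2}$ cubes of radius $\rho$ and add up the
integrals of $|h|^\sigma$.

Now let $Q=Q_r(z)$, $r\le\rho$, and $Q'=Q_{3r}(z)$. A cube meeting $Q$
either lies in $Q'$ or has radius greater than $r$. Hence on $Q$
$$
M_\sigma h\le M_\sigma(hI_{Q'})+Nr^{-\beta}\|h\|_{(\rho)}.
$$
Theorem \ref{thm:max} with exponents $p/\sigma,q/\sigma$ gives
$\la M_\sigma(hI_{Q'})\ra_{p,q,Q}\le N\la h\ra_{p,q,Q'}$. This is at
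most $Nr^{-\beta}\|h\|_{(\rho)}$, because $N(d)$ cubes of radius $r$
cover $Q'$.
\end{proof}

The next lemma is proved in Section \ref{sec:FS}.

\begin{lemma}\label{lem:FS}
Let $Q$ be a cube, $h\in L_1(Q)$ be vector-valued, and $H$ be
measurable. Suppose that for every cube $S\subset Q$ we have
$\la h-h_S\ra_{1,S}\le H$ on $S$. Then
$\la h-h_Q\ra_{p,q,Q}\le N\la H\ra_{p,q,Q}$.
\end{lemma}

All kernels in this paper are majorized by one family. For
$\lambda>0$, $r\ge0$, and $j\in\{-1,0,1,2\}$, put
$\psi(r)=(1+\sqrt\lambda\,r)^{-d-4}$ and
$$
P_jg(z,r)=\int_{\varrho\ge r}\varrho^{j-d-2}\psi(\varrho)|g(z')|\,dz',
\qquad\varrho=\varrho(z'-z).
$$
We abbreviate $P_jg(z)=P_jg(z,0)$.

\begin{lemma}\label{lem:pot}
Let $\lambda\ge\rho^{-2}$ and $g\in E$. Then for $r>0$
\begin{equation}\label{tails}
P_{-1}g(z,r)\le Nr^{-1}\inf_{Q_r(z)}Mg,\qquad
P_0g(z,r)\le Nr^{-\beta}\|g\|_{(\rho)}.
\end{equation}
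For $j=1,2$, with $N$ depending also on $\beta$,
\begin{equation}\label{hedberg}
P_jg\le
\begin{cases}
N\lambda^{(\beta-j)/2}\|g\|_{(\rho)}&\text{if }\beta<j,\\
N(Mg)^{1-j/\beta}\|g\|_{(\rho)}^{j/\beta}&\text{if }\beta>j.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $\varrho^{j-d-2}\psi(\varrho)\le
N\int_\varrho^{2\varrho}\tau^{j-d-3}\psi(\tau)\,d\tau$. By Fubini's
theorem,
$$
P_jg(z,r)\le N\int_r^\infty\tau^{j-1}A(\tau)\,d\tau,\qquad
A(\tau):=\psi(\tau)\la g\ra_{1,Q_\tau(z)}.
$$
Since $\min(\tau,\rho)^{-1}\le\tau^{-1}(1+\sqrt\lambda\,\tau)$ and
$\beta<d+2$, the definition of $M$ and \eqref{avg} give
$$
A(\tau)\le\inf_{Q_\tau(z)}Mg,\qquad
A(\tau)\le N\tau^{-\beta}(1+\sqrt\lambda\,\tau)^{-2}\|g\|_{(\rho)}.
$$
Integrate the first bound for $j=-1$. Integrate the second for $j=0$,
where $1/\beta\le1/\alpha$, and for $j>\beta$. If $0<j<\beta$, use the
first bound for $\tau^\beta\le\|g\|_{(\rho)}/Mg(z)$ and the second for
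the remaining $\tau$.
\end{proof}

\section{Main result}\label{sec:main}

Let \eqref{param} hold with $\beta\ne1,2$, and let
$\rho_a,\rho_{b,c}\in(0,1]$. For $C\in\bC_r$ and $t\in\bR$, denote by
$\bar a_C(t)\in\bS_\delta$ the mean of $a(t,\cdot)$ over the ball which
is the base of $C$.

\begin{assumption}\label{as:a}
For all $r\le\rho_a$ and $C\in\bC_r$ we have
$\la a-\bar a_C\ra_{1,C}\le\theta$.
\end{assumption}

To state the conditions on $b$ and $c$ together, define for $j=1,2$
$$
[h]_j=
\begin{cases}
\displaystyle\rho_{b,c}^{\,j-\beta}\sup_{r\le\rho_{b,c}}r^\beta
\sup_{C\in\bC_r}\la h\ra_{p,q,C}&\text{if }\beta<j,\\[3mm]
\displaystyle\sup_{r\le\rho_{b,c}}r^j
\sup_{C\in\bC_r}\la h\ra_{p\beta/j,\,q\beta/j,\,C}&\text{if }\beta>j.
\end{cases}
$$

\begin{assumption}\label{as:bc}
The numbers $\mathfrak b=[b]_1$ and $\mathfrak c=[c]_2$ are finite. In
addition, $\mathfrak b\le\check b$ if $\beta>1$, and
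$\mathfrak c\le\check c$ if $\beta>2$.
\end{assumption}

\begin{theorem}\label{thm:main}
There are constants
$$
\theta=\theta(d,\delta,p,q,\alpha)>0,\qquad
(\check b,\check c)=(\check b,\check c)(d,\delta,p,q,\alpha,\beta)\in(0,1]^2,
$$
$$
\check\lambda_0=\check\lambda_0(d,\delta,p,q,\alpha,\beta,\rho_a,
\mathfrak b,\mathfrak c)>0
$$
with the following property. Under Assumptions \ref{as:a} and
\ref{as:bc}, for every $\lambda\ge\check\lambda_0\rho_{b,c}^{-2}$ and
$f\in E$, equation \eqref{eq} has exactly one solution $u\in E^{1,2}$,
and
\begin{equation}\label{main}
\|\partial_tu,D^2u,\sqrt\lambda Du,\lambda u\|_E
\le N(\rho_a\rho_{b,c})^{-\gamma}\|f\|_E .
\end{equation}
Here $N=N(d,\delta,p,q,\alpha)$ and $\gamma$ is taken from
\eqref{equiv}. The constant $\check\lambda_0$ depends on $\mathfrak b$
only if $\beta<1$, and on $\mathfrak c$ only if $\beta<2$.
\end{theorem}

\begin{remark}
This is Theorem 3.5 of \cite{KrM}, where $\beta$ is called $\beta_0$
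and $\theta$ is an unspecified constant depending on the same
parameters. There are some small gains. The constants
$\check b,\check c$ do not depend on $\rho_a$, and $N$ does not depend
on $\mathfrak b,\mathfrak c$. For $\beta>2$ we measure $c$ in
$L_{p\beta/2,q\beta/2}$ instead of the smaller space
$L_{p\beta,q\beta}$.
\end{remark}

\begin{remark}
Three details of the statement in the arXiv version of \cite{KrM} have
to be corrected, because it is false if read literally. The first two
corrections are what the rescaling in \cite[Remark 3.9]{KrM} actually
gives, and they agree with \cite[Theorem 2.1]{KrO}.

(i) The threshold for $\lambda$ is printed as
$\check\lambda_0\rho_{b,c}^{-1}$. Let $a$ be the unit matrix, $b=0$,
and $-c=\lambda=\varepsilon\rho_{b,c}^{-2}$. Then $[c]_2=\varepsilon$,
and $u\equiv1$ solves \eqref{eq} with $f=0$. Thus the power $-2$ is
necessary.

(ii) The constant in the estimate is printed as $N\nu^{-1}$, where
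$\nu=N(d)\rho_{b,c}^{-\gamma}$. It should be $N\nu$, as in
\eqref{main}. To see this, take $b=0$, $c=0$, $u\equiv1$, and let
$\rho_{b,c}\to0$.

(iii) No relation between $\alpha$ and $\beta$ is listed, although the
proof passes through \cite[Theorem 4.12]{KrM}, which requires
$\beta>\alpha$. The following example shows that one $\theta$ cannot
serve all $\beta>0$.
\end{remark}

\begin{example}
Let $\delta<1$, $b=0$, $c=0$, and for small $\varepsilon>0$ put
$$
v=\frac{x^1x^2}{|x|^{\varepsilon}},\qquad
a^{ij}=\delta^{ij}+\frac{\varepsilon(d+2-\varepsilon)}
{(2-\varepsilon)(1-\varepsilon)}\,\frac{x^ix^j}{|x|^2}.
$$
Then $a^{ij}D_{ij}v=0$ for $x\ne0$, and Assumption \ref{as:a} holds
with $\theta=O(\varepsilon)$. Let $u=\zeta v$, where
$\zeta\in C_0^\infty(\bR^d)$ equals $1$ near the origin. The function
$\cL u-\lambda u$ is bounded, while $u$ lies in
$E^{1,2}_{p,q,\varepsilon}$ and not in its subspace
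$E^{1,2}_{p,q,\varepsilon/2}$. So uniqueness for $\beta=\varepsilon$
and existence for $\beta=\varepsilon/2$ cannot both hold.
\end{example}

\section{Model case}\label{sec:model}

Let $\lambda>0$ and let $\bar a=\bar a(t)$ be Borel and
$\bS_\delta$-valued. For $t<t'$ put $A=\int_t^{t'}\bar a(\tau)\,d\tau$
and
$$
\Gamma(z,z')=\frac{e^{-\lambda(t'-t)}}{\sqrt{\det(4\pi A)}}
\exp\Big(-\frac14\big(A^{-1}(x-x'),x-x'\big)\Big).
$$
For $t\ge t'$ put $\Gamma=0$. Define
$R_\lambda g(z)=\int\Gamma(z,z')g(z')\,dz'$.

\begin{theorem}[see {\cite[Chapter 4]{Kr08}}]\label{thm:time}
For $s\in(1,\infty)$, the operator
$\lambda-\partial_t-\bar a^{ij}(t)D_{ij}$ maps $W^{1,2}_s$ bijectively
onto $L_s$. Its inverse is $R_\lambda$, and $v=R_\lambda g$ satisfies
$$
\|D^2v,\sqrt\lambda Dv,\lambda v\|_{L_s}\le N(d,\delta,s)\|g\|_{L_s}.
$$
\end{theorem}

The formula for the inverse follows by the Fourier transform in $x$
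and the density of $C_0^\infty$.

We need pointwise bounds on $\Gamma$. Derivatives of $\Gamma$ are
always taken in $z$. With $\tau=t'-t>0$ we have $A/\tau\in\bS_\delta$,
so for integers $k,l\ge0$
$$
\lambda^{l/2}|D^k\Gamma|\le
N\tau^{-(d+k+l)/2}e^{-\delta|x-x'|^2/(8\tau)}\le N\varrho^{-d-k-l},
$$
where $\varrho=\varrho(z'-z)$ and $N=N(d,\delta,k,l)$. Applying this
with both $l$ and $l+d+4$, we obtain
\begin{equation}\label{kernel}
\lambda^{l/2}|D^k\Gamma(z,z')|\le N\varrho^{-d-k-l}\psi(\varrho),
\qquad k+l\le4.
\end{equation}
Away from $z'$ the functions $D^k\Gamma(\cdot,z')$ are locally
Lipschitz, and almost everywhere
\begin{equation}\label{timeder}
\partial_tD^k\Gamma=\lambda D^k\Gamma-\bar a^{ij}D_{ij}D^k\Gamma .
\end{equation}

\begin{lemma}\label{lem:rep}
Let $u\in E^{1,2}$ and $g=\lambda u-\partial_tu-\bar a^{ij}D_{ij}u$.
Then, almost everywhere, $u=R_\lambda g$, $|u|\le NP_2g$, and
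$|Du|\le NP_1g$.
\end{lemma}

\begin{proof}
The kernels of $P_1$ and $P_2$ are integrable over $\bR^{d+1}$. Hence
$P_1h$ and $P_2h$ are locally integrable for $h\in E$. Choose
$\zeta_n\in C_0^\infty$ equal to $1$ on $Q_n(0)$, with
$\zeta_n,D\zeta_n,D^2\zeta_n,\partial_t\zeta_n$ bounded uniformly in
$n$. As $\zeta_nu\in W^{1,2}_\sigma$, Theorem \ref{thm:time} gives
$\zeta_nu=R_\lambda g_n$, where $g_n=g$ on $Q_n(0)$ and
$|g_n|\le N(|g|+|u|+|Du|)$. By \eqref{kernel} and dominated
convergence, $u=R_\lambda g$. Fubini's theorem then yields
$Du=\int D\Gamma(\cdot,z')g(z')\,dz'$, and both bounds follow from
\eqref{kernel}.
\end{proof}

The next theorem is the core of the proof.

\begin{theorem}\label{thm:model}
There are $K\ge2$, $\theta>0$, and $N_0$, depending only on
$d,\delta,p,q,\alpha$, such that the following is true. If Assumption
\ref{as:a} holds, $0<\rho\le\rho_a/(K\sqrt d)$, and
$\lambda\ge\rho^{-2}$, then for all $u\in E^{1,2}$
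$$
\|\partial_tu,D^2u,\sqrt\lambda Du,\lambda u\|_{(\rho)}
\le N_0\|\cL_0u-\lambda u\|_{(\rho)}.
$$
\end{theorem}

\begin{proof}
Put $s=(1+\sigma)/2$ and $\kappa=1/s-1/\sigma\in(0,1)$. We choose
$K\ge2$ at the end and define $\theta$ by $\theta^\kappa=K^{-d-3}$. The
constants $N$ below do not depend on $K$. Set
$$
f=\cL_0u-\lambda u,\qquad U=(D^2u,\sqrt\lambda Du,\lambda u),\qquad
G=K^{d+2}|f|+K^{-\alpha}|U|.
$$
We claim that for every cube $Q=Q_r(z_0)$ with $r\le\rho$
\begin{equation}\label{claim}
\la U-U_Q\ra_{1,Q}\le N\inf_QM_\sigma G,\qquad
|U_Q|\le Nr^{-\beta}\|G\|_{(\rho)}.
\end{equation}

The cube $Q^*=Q_{Kr}(z_0)$ lies in a cylinder $C\in\bC_{Kr\sqrt d}$,
and $Kr\sqrt d\le\rho_a$. Take $\bar a=\bar a_C$ and
$$
g=\lambda u-\partial_tu-\bar a^{ij}D_{ij}u=(a^{ij}-\bar a^{ij})D_{ij}u-f.
$$
Since $a$ is bounded and $|C|\le N|Q^*|$, we have
$\la a-\bar a\ra_{1/\kappa,Q^*}\le N\theta^\kappa$. This and H\"older's
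inequality give the first of the estimates
\begin{equation}\label{g}
K^{d+2}\la g\ra_{s,Q^*}\le N\la G\ra_{\sigma,Q^*},\qquad
K^{-\alpha}|g|\le NG,
\end{equation}
and the second is obvious. By Lemma \ref{lem:rep}, $u=v+w$, where
$v=R_\lambda(gI_{Q^*})$ and $w=R_\lambda(g-gI_{Q^*})$. Let $V$ and $W$
be formed from $v$ and $w$ as $U$ is from $u$. It suffices to prove
\eqref{claim} for $V$ and $W$ in place of $U$.

\emph{The near part.} By Theorem \ref{thm:time} and \eqref{g},
$$
\la V\ra_{1,Q}\le\la V\ra_{s,Q}\le NK^{(d+2)/s}\la g\ra_{s,Q^*}
\le N\la G\ra_{\sigma,Q^*}.
$$
The last average is at most $\inf_QM_\sigma G$. By \eqref{avg} it is
also at most $Nr^{-\beta}\|G\|_{(\rho)}$. This proves both parts of
\eqref{claim} for $V$.

\emph{The far part.} For $z\in Q$ we may differentiate under the
integral sign and get
$$
W(z)=\int_{\bR^{d+1}\setminus Q^*}\Phi(z,z')g(z')\,dz',\qquad
\Phi=(D^2\Gamma,\sqrt\lambda D\Gamma,\lambda\Gamma).
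$$
Here $\varrho:=\varrho(z'-z_0)\ge Kr\ge2r$, so that
$\varrho(z'-z)\ge\varrho/2$. By \eqref{kernel} and \eqref{timeder},
$$
|\Phi|+\varrho|D\Phi|+\varrho^2|\partial_t\Phi|
\le N\varrho^{-d-2}\psi(\varrho).
$$
In particular, the oscillation of $\Phi(\cdot,z')$ over $Q$ is at most
$Nr\varrho^{-d-3}\psi(\varrho)$. Now \eqref{tails} shows that for
$z_1,z_2\in Q$
\begin{align*}
|W(z_1)-W(z_2)|&\le NrP_{-1}g(z_0,Kr)\le NK^{-1}\inf_QMg,\\
|W(z_1)|&\le NP_0g(z_0,Kr)\le NK^{-\beta}r^{-\beta}\|g\|_{(\rho)}.
\end{align*}
Both $K^{-1}$ and $K^{-\beta}$ are at most $K^{-\alpha}$. Thus the
second estimate in \eqref{g} gives \eqref{claim} for $W$, and the claim
is established.

The function $G$ does not depend on the cube. Hence Lemma \ref{lem:FS}
applies with $H=NM_\sigma G$, and together with \eqref{claim} it yields
$$
r^\beta\la U\ra_{p,q,Q}\le Nr^\beta\la M_\sigma G\ra_{p,q,Q}
+N\|G\|_{(\rho)}.
$$
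Taking the supremum over $Q$ and using Lemma \ref{lem:max}, we find
$$
\|U\|_{(\rho)}\le N_1\|G\|_{(\rho)}
\le N_1K^{d+2}\|f\|_{(\rho)}+N_1K^{-\alpha}\|U\|_{(\rho)}.
$$
Choose $K$ so that $N_1K^{-\alpha}\le1/2$ and absorb the last term,
which is finite. Finally, $\partial_tu=f+\lambda u-a^{ij}D_{ij}u$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $K,\theta,N_0$ from Theorem \ref{thm:model}, and let
$$
\rho=\min\Big(\rho_{b,c},\frac{\rho_a}{K\sqrt d}\Big),\qquad
\lambda\ge\rho^{-2},\qquad\Lambda=\rho_{b,c}\sqrt\lambda .
$$
For $u\in E^{1,2}$ write
$X(u)=\|\partial_tu,D^2u,\sqrt\lambda Du,\lambda u\|_{(\rho)}$.

\begin{lemma}\label{lem:lower}
For $j=1,2$ and $u\in E^{1,2}$, with $N$ depending also on $\beta$,
$$
\big\|\,|h|\,|D^{2-j}u|\,\big\|_{(\rho)}
\le N[h]_j\Lambda^{-(j-\beta)_+}X(u).
$$
\end{lemma}

\begin{proof}
Let $g=\lambda u-\partial_tu-\Delta u$. Then
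$\|g\|_{(\rho)}\le NX(u)$, and $|D^{2-j}u|\le NP_jg$ by Lemma
\ref{lem:rep}. Replacing cylinders by cubes in the definition of
$[h]_j$ costs only a factor $N$.

If $\beta<j$, multiply the first bound in \eqref{hedberg} by
$\|h\|_{(\rho)}\le N\rho_{b,c}^{\beta-j}[h]_j$. If $\beta>j$, use the
second bound and H\"older's inequality. For $Q\in\bQ_r$, $r\le\rho$,
they give
$$
r^\beta\la hP_jg\ra_{p,q,Q}\le
Nr^j\la h\ra_{p\beta/j,\,q\beta/j,\,Q}
\big(r^\beta\la Mg\ra_{p,q,Q}\big)^{1-j/\beta}\|g\|_{(\rho)}^{j/\beta}.
$$
By Lemma \ref{lem:max} the right-hand side is at most
$N[h]_j\|g\|_{(\rho)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lower} and \eqref{equiv}, $\cL-c-\lambda$ is a
bounded operator from $E^{1,2}$ to $E$. Let $u\in E^{1,2}$ and
$f=\cL u-(c+\lambda)u$. Theorem \ref{thm:model} and Lemma
\ref{lem:lower} give
$$
X(u)\le N_0\|f\|_{(\rho)}+N_2\big(\mathfrak b\Lambda^{-(1-\beta)_+}
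+\mathfrak c\Lambda^{-(2-\beta)_+}\big)X(u)
$$
with $N_2=N_2(d,\delta,p,q,\alpha,\beta)\ge1$. Set
$\check b=\check c=1/(4N_2)$. Take $\check\lambda_0\ge dK^2\rho_a^{-2}$
so large that
$$
4N_2\mathfrak b\le\check\lambda_0^{(1-\beta)/2}\ \text{ if }\beta<1,
\qquad
4N_2\mathfrak c\le\check\lambda_0^{(2-\beta)/2}\ \text{ if }\beta<2.
$$
Since $\rho\ge\rho_a\rho_{b,c}/(K\sqrt d)$, the condition
$\lambda\ge\check\lambda_0\rho_{b,c}^{-2}$ implies
$\lambda\ge\rho^{-2}$. It also implies $\Lambda^2\ge\check\lambda_0$,
so the coefficient of $X(u)$ on the right is at most $1/2$. Thus
$X(u)\le2N_0\|f\|_{(\rho)}$, and \eqref{equiv} turns this into
\eqref{main}. Uniqueness follows.

For $\tau\in[0,1]$, the coefficients
$\tau a^{ij}+(1-\tau)\delta^{ij}$, $\tau b$, $\tau c$ satisfy our
assumptions, and \eqref{main} holds for them with the same constants.
By the method of continuity, it remains to solve
$\partial_tu+\Delta u-\lambda u=f$ in $E^{1,2}$ for $f\in E$.

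Let $f_n$ be mollifications of $f$ converging to $f$ locally in $L_1$.
Each $f_n$ is bounded together with all its derivatives, and
$\|f_n\|_E\le\|f\|_E$ by Minkowski's inequality. When $\bar a$ is the
unit matrix, $R_\lambda$ is the convolution with an integrable
function. Hence $u_n=-R_\lambda f_n$ is also bounded together with all
its derivatives. In particular $u_n\in E^{1,2}$, and
$\partial_tu_n+\Delta u_n-\lambda u_n=f_n$. By \eqref{main} the $u_n$
are bounded in $E^{1,2}$. Along a subsequence,
$u_n,Du_n,D^2u_n,\partial_tu_n$ converge weakly in $L_{p,q}(Q)$ for
every cube $Q$. The limit $u$ solves the equation, and it belongs to
$E^{1,2}$ by the weak lower semicontinuity of norms.
\end{proof}

\section{Proof of Lemma \ref{lem:FS}}\label{sec:FS}

Dividing the time edge of a cube into four equal parts and each space
edge into two, we obtain $2^{d+2}$ cubes of half the radius. Repeating
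this produces the dyadic subcubes. We ignore null sets.

For a cube $S\subset Q$ let $\omega_S=\la h-h_S\ra_{1,S}$. Call
\emph{successors} of $S$ the maximal dyadic subcubes $S'$ of $S$ with
$\la h-h_S\ra_{1,S'}>2\omega_S$. Let $F_S$ be the part of $S$ outside
its successors. By Chebyshev's inequality, maximality, and Lebesgue's
differentiation theorem, respectively,
$$
|F_S|\ge|S|/2,\qquad|h_{S'}-h_S|\le2^{d+3}\omega_S,\qquad
|h-h_S|\le2\omega_S\ \text{ on }F_S.
$$

Let $\mathcal S$ consist of $Q$, its successors, their successors, and
so on. The sets $F_S$, $S\in\mathcal S$, are disjoint. The $n$th
generation has measure at most $2^{-n}|Q|$, so almost every point of
$Q$ lies in one of the $F_S$. Telescoping along the finite chain of
cubes of $\mathcal S$ that contain such a point, we get
$$
|h-h_Q|\le2^{d+3}\sum_{S\in\mathcal S}\omega_SI_S\quad\text{on }Q.
$$
Let $\phi\ge0$ and $\|\phi\|_{L_{p',q'}}\le1$, where $p',q'$ are the
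conjugate exponents. On $S$ we have $\omega_S\le H$ and
$\phi_S\le M\phi$. Consequently,
$$
\int_Q|h-h_Q|\phi\,dz\le2^{d+4}\sum_{S\in\mathcal S}\omega_S\phi_S|F_S|
\le2^{d+4}\int_QH\,M\phi\,dz\le N\|H\|_{L_{p,q}(Q)},
$$
by H\"older's inequality and Theorem \ref{thm:max}. The supremum of the
left-hand side over such $\phi$ equals $\|h-h_Q\|_{L_{p,q}(Q)}$, which
finishes the proof. \qed

\end{document}
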